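# A short proof of Guo's arithmetic Siegel–Weil identity for CM cycles on unitary Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo compared the heights of a CM cycle against the special divisors of a unitary Shimura variety with the projected derivative of a mixed theta–Eisenstein series. We give a shorter proof of this identity under the same hypotheses. At infinity, the kernel of the holomorphic projection is shown to sum directly to the admissible Green function, up to an explicit constant. At finite places, all multiplicities come from one scalar equation in a power series ring. No hypergeometric functions or Rapoport–Zink spaces are needed.

## 1. Introduction

The main theorem of [G2], Theorem 1.3 there, is an identity of Gross–Zagier type. Its predecessors are [GZ, YZZ, YZ] for curves, [BHY] for unitary groups over $\mathbb Q$, and Qiu's arithmetic mixed Siegel–Weil formula [Q]. The later paper [G3] treats more general CM cycles using quasi-canonical lifts, with Schwartz functions chosen so that the Eisenstein term vanishes.

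The identity is Guo's. What is new here is the proof, which simplifies each of the three main parts of the argument in [G2].

1. **Green functions.** The known proof builds a Green function from the hypergeometric kernel of [OT]. It then corrects that function to be admissible and compares it asymptotically with a second kernel, coming from holomorphic projection. We use only the second kernel (Lemma 1). The constant in the theorem comes from its mean value, an elementary integral.

2. **Finite multiplicities.** The known proof uses Rapoport–Zink uniformization, the comparison of absolute and relative moduli spaces [LMZ], and Gross's lifting theorem [Gr]. It also needs an exceptional isomorphism at ramified places and Serre–Tate coordinates at split places. We replace all of these by a calculation with rank-one Breuil windows (Section 4).

3. **Integral divisors.** The known proof defines the Hodge bundle by cases and obtains flatness of the special divisors from their local descriptions. We use one definition at all places, and deduce flatness from positivity (Lemma 5).

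We start from the same foundations as [G2]: the integral model, the geometric Siegel–Weil formula, and the expansion of the analytic side to which the statement refers. These are recalled in Section 2. Beyond them we use classical theorems on abelian varieties and $p$-divisible groups, and the general classification of $p$-divisible groups by windows. No lemma of [G2] and no intersection computation from the literature is used. The separate height formulas [G2, Theorems 1.1 and 1.2] are neither used nor reproved.

## 2. Setting and statement

### 2.1. The data

We take the data of [G2, Assumption 2.4] and [G1, §§2.1, 4.1]. The field $F\ne\mathbb Q$ is totally real of degree $d$, and $E/F$ is a CM extension with character $\eta$. Places above $2$ split in $E$, and places ramified in $E$ are unramified over $\mathbb Q$. "Nonsplit" always refers to finite places, and $N_v$ is the residue cardinality of $F_v$.

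Let $\mathbb V=W^\perp(\mathbb A_E)\oplus\mathbb W$ be a totally positive incoherent Hermitian space of rank $n+1\ge2$, with norm $q$ and with $\mathbb W$ of rank one. The lattice $\Lambda\subset\mathbb V_f$ is self-dual at unramified places. At ramified places it is modular for odd $n$ and almost modular for even $n$. Its stabilizer is $U$. The Schwartz function $\Phi$ is the Gaussian times $\Phi_f=1_\Lambda$.

The lattice is compatible with $\mathbb W$ as follows. At each finite $v$ there are a generator $\mathbf e$ of $\mathbb W_v$ of unit norm and a lattice $\Lambda_v^\perp\subset W_v^\perp$ such that:

- if $v$ is unramified in $E$, then $\Lambda_v=\Lambda_v^\perp\oplus O_{E_v}\mathbf e$;
- if $v$ is ramified, then $\Lambda_v^\perp=\Lambda''\oplus O_{E_v}\mathbf e'$ and $\Lambda_v=\Lambda''\oplus\Lambda'$, where $\Lambda'\subset O_{E_v}\mathbf e'\oplus O_{E_v}\mathbf e$ has colength one and contains neither $\mathbf e'$ nor $\mathbf e$.

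For $v$ real or nonsplit, $V(v)=W^\perp\oplus W(v)$ is the nearby coherent space. We write its vectors as $y=y_1+y_2$. The torus $E^1$ acts on the second summand, and $\int d\tau$ denotes the average over $E^1\backslash E^1(\mathbb A)$.

Fix a totally positive $t\in F$. A subscript $t$ on a space denotes its vectors of norm $t$. Put
$$\Xi=W^\perp_t\cap\Lambda,\qquad H_{n-1}=\sum_{j=1}^{n-1}\frac1j,\qquad \mathfrak c=\gamma+\log4\pi-2H_{n-1}.$$
For $g=(g_\infty,1)$, the $t$-th Fourier term of each series below is a scalar times the standard holomorphic Whittaker function. Let $I_t$ and $\mathcal E_t$ be these scalars for $\mathcal Pr'I'(0,g,\Phi)$ and for the Eisenstein series $E(0,g,\Phi)$.

### 2.2. The arithmetic side

Fix a CM type $\Psi$ containing the distinguished embedding $\iota$. Let $\mathcal X$ be the integral model of Rapoport–Smithling–Zhang [RSZ1, RSZ2], over the integers of its reflex field $\widetilde E\supset\iota(E)$. It carries polarized abelian schemes $A_0$ and $A$ with $O_E$-action. Here $A_0$ has CM type $\Psi$, while $A$ has signature $(n,1)$ at $\iota$ and $(n+1,0)$ at the rest of $\Psi$. Homomorphisms are always $O_E$-linear, and $q(y)=\lambda_0^{-1}y^\vee\lambda y$ for $y:A_0\to A$.

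Fixing $A_0$ in characteristic zero gives the unitary Shimura variety $X$, with its ample tautological bundle $L$. We use the following standard facts.

**(S1)** The stack $\mathcal X$ is smooth and proper of relative dimension $n$. Locally on the base, it becomes a projective scheme after adding level structure.

**(S2)** Call a geometric point *degenerate* if $\operatorname{Lie}A\cong(\operatorname{Lie}A_0)^{n+1}$ compatibly with $O_E$. Comparing traces shows that such a point lies over a ramified place. There it maps to the "worst point" of the local model. So there are no degenerate points for odd $n$, and finitely many for even $n$ [RSZ1, §§6–7].

**(S3)** The stack $\mathcal Z_t$ of homomorphisms $y:A_0\to A$ with $q(y)=t$ is finite and unramified over $\mathcal X$. Its generic fibre gives the special divisor $Z_t$; compare [KR].

**(S4)** At a complex embedding $\sigma$ inducing the real place $v$,
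$$X^\sigma(\mathbb C)=\mathrm U(V(v))\backslash D\times \mathrm U(\mathbb V_f)/U,$$
where $D$ is the ball of negative lines in $V(v)_v$. On $D\times\{\tau\}$, the divisor $Z_t$ is the sum of the hyperplanes $D_y=\{z\perp y\}$ over $y\in V(v)_t\cap\tau\Lambda$.

**(S5)** The geometric Siegel–Weil formula holds: $\deg_LZ_t=-\mathcal E_t\deg_LX$. See [Ku] and [Q, Remark 4.2.5].

The normalized admissible divisor $\widehat{\mathcal Z}_t$ is the Zariski closure of $Z_t$ with a Green function $\mathfrak g=-\log\|1\|^2$. On each complex component, $\mathfrak g$ has mean zero and has constant Laplacian off $Z_t$, for the Kähler form $\omega=c_1(L)$. Our $\mathfrak g$ is twice the Green function of [G2].

The CM cycle consists of the points $P_\tau=(A_0,A_\tau)$ for $\tau\in E^1(\mathbb A_f)$. Here $A_\tau$ is isogenous to $(W^\perp\otimes_EA_0)\times A'$, and $A'$ has CM type $\Psi'=(\Psi\setminus\{\iota\})\cup\{\bar\iota\}$. On Tate modules,
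$$\operatorname{Hom}(T_vA_0,T_vA')=O_{E_v}\mathbf e,\qquad \operatorname{Hom}(T_vA_0,T_vA_\tau)=\tau\Lambda_v .$$
In (S4), $P_\tau=[W(v)_v,\tau]$. The homomorphisms $A_0\to A_\tau$ of norm $t$ form the set $\Xi$.

Choose a number field $K\supset\widetilde E$, Galois over $\mathbb Q$, over which these finitely many objects are defined and have good reduction. Then $\widehat{\mathcal Z}_t\cdot\mathcal P$ is the average, over $A_0$ and $\tau$, of
$$[K:E]^{-1}\,\widehat{\deg}\,P_\tau^*\mathcal O(\widehat{\mathcal Z}_t).$$
The degree is $\sum_w\operatorname{ord}_w(\xi)\log Nw-\sum_{\sigma:K\to\mathbb C}\log\|\xi\|_\sigma$ for any nonzero rational section $\xi$.

### 2.3. The analytic side

Put
$$\kappa_s(\rho)=\int_\rho^\infty\frac{dr}{r(1+r)^{n+s}}.$$
For a real place $v$, let $\mathcal K_v(\tau)$ be the constant Laurent coefficient at $s=0$ of
$$\frac{\Gamma(n+s)}{(4\pi)^s\Gamma(n)}\sum_{y\in V(v)_t\setminus W^\perp}\Phi_f(\tau^{-1}y)\,\kappa_s\!\left(-\frac{q_v(y_2)}{t_v}\right).$$
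For nonsplit $v$ and $y_2\ne0$, put
$$k_v(y)=\frac d{ds}\Big|_{s=0}\int_{F_v}\max(1,|b|)^{-s}\int_{\mathbb W_v}\Phi_v(y_1+x)\,\psi_{F_v}\big(b(q(x)-q(y_2))\big)\,dx\,db. \tag{1}$$
Here $\psi_{F_v}$ is the standard character and $db$ is self-dual. The measure $dx$ is $L(1,\eta_v)/\operatorname{vol}(E_v^1)$ times the self-dual measure. Equivalently, $q$ carries $dx$ to the restriction of $db$ to $q(\mathbb W_v)$.

The series $\mathcal Pr'I'$ in Guo's statement is the one given by [G1, Theorem 3.3]; the normalizations are also recalled in [G3, §2.2]. Its coefficient is
$$\begin{aligned}
I_t={}&-\sum_{v\mid\infty}\int\mathcal K_v(\tau)\,d\tau-\sum_{v\text{ nonsplit}}\int\sum_{y\in V(v)_t\setminus W^\perp}2k_v(y)\Phi_f^v(\tau^{-1}y)\,d\tau\\
&+|\Xi|\big(dH_{n-1}-c_1-\log \mathrm N_{F/\mathbb Q}t\big)-\sum_{v\nmid\infty}\sum_{x\in W_t^\perp}c_v(x)\Phi_f^v(x).
\end{aligned}\tag{2}$$
Here $c_1$ is a constant independent of $t$. The $c_v=c_{\Phi_v}(1,\cdot)$ are Schwartz functions on $W_v^\perp$, and almost all of them vanish. Their values will not matter.

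### 2.4. The theorem

For nonsplit $v$ and $y_2\ne0$, put $\nu=v(q(y_2))$ and
$$m_v(y)=\Phi_v(y_1)\cdot\begin{cases}\max(0,\nu+1),&v\text{ inert},\\ \max(0,\nu),&v\text{ ramified}.\end{cases}$$
Proposition 4 shows that this is the local intersection multiplicity, denoted $m_{\Phi_v}$ in [G2].

**Theorem** ([G2, Theorem 1.3]). *The function $2k_v-m_v\log N_v$ extends to a Schwartz function $\bar k_v$ on $V(v)_v$, which is zero for almost all $v$. For every totally positive $t$,*
$$I_t+\widehat{\mathcal Z}_t\cdot\mathcal P=-d\,\mathfrak c\,\mathcal E_t-\sum_{v\text{ nonsplit}}\int\sum_{y\in V(v)_t}(\bar k_v\otimes\Phi_f^v)(\tau^{-1}y)\,d\tau+\mathcal A_t,$$
*where, with $\bar k_v=0$ at split places and a constant $\mathfrak h$ independent of $t$,*
$$\mathcal A_t=\sum_{x\in W_t^\perp}\Big(-(c_1+\mathfrak h)\Phi_f(x)+\sum_{v\nmid\infty}(\bar k_v-c_v)(x)\Phi_f^v(x)\Big).$$
*The $\mathcal A_t$ are the coefficients of a finite sum of non-singular degenerate pseudo-theta series supported on $W^\perp$. The identity of series persists for $g_f$ in a sufficiently small compact open subgroup.*

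## 3. The Green function

Fix $\sigma$ above the real place $v$. Let $Y=\Gamma\backslash D$ be the component containing $P_\tau^\sigma$, and put
$$\Sigma=V(v)_t\cap\tau\Lambda,\qquad \mu=\deg_L(Z_t|_Y)/\deg_LY.$$
For $y\in\Sigma$, let $y_z$ be its orthogonal projection to the negative line $z$, and put $\rho_y(z)=-q_v(y_z)/t_v$.

**Lemma 1.** *For $\operatorname{Re}s>0$, the series $G_s=\sum_{y\in\Sigma}\kappa_s(\rho_y)$ converges off $Z_t$, and $G_s-\mathfrak g$ extends continuously to $Y$. Moreover*
$$G_s-\mathfrak g=\mu\sum_{j=0}^{n-1}\frac1{s+j}+sB_s,$$
*where $B_s$ continues holomorphically to $s=0$ with values in $C(Y)$.*

*Proof.* Passing to a subgroup of finite index changes neither $\mu$ nor $\mathfrak g$, so assume $\Gamma$ is neat. Choose ball coordinates $z=(z_1,z')$ in which $\rho=\rho_y=|z_1|^2/(1-|z|^2)$.

The form $\omega^n$ is $n!\,\pi^{-n}(1-|z|^2)^{-n-1}$ times Lebesgue measure. Substituting $z_1=w\sqrt{1-|z'|^2}$ gives $\rho=|w|^2/(1-|w|^2)$ and
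$$\omega^n=\omega^{n-1}|_{D_y}\cdot d(1+\rho)^n\cdot\frac{d\arg w}{2\pi}.$$
Unfolding therefore gives
$$\operatorname{mean}_Y\sum_{y\in\Sigma}f(\rho_y)=\mu\int_0^\infty f(\rho)\,d(1+\rho)^n. \tag{3}$$

By invariance, the Laplacian of $f(\rho)$ can be computed at $z'=0$. There
$$\Delta=(1-|z|^2)^2\partial_1\bar\partial_1+(1-|z|^2)\sum_{j>1}\partial_j\bar\partial_j .$$
One finds $|\partial\rho|^2=\rho(1+\rho)$ and $\Delta\rho=1+(n+1)\rho$. Hence
$$\Delta f(\rho)=(1+\rho)^{1-n}\big(\rho(1+\rho)^nf'(\rho)\big)'. \tag{4}$$

Put $\zeta_s=\sum_{y\in\Sigma}(1+\rho_y)^{-n-s}$. By (3), this converges absolutely in $L^1$ for $\operatorname{Re}s>0$. Since $|\partial\log(1+\rho_y)|\le1$ for all $y$, it converges locally uniformly. The same follows for $G_s$ off $Z_t$, because $|\kappa_s(\rho)|\le2(1+\rho)^{-n-\operatorname{Re}s}$ for $\rho\ge1$.

The function $\kappa_s(\rho)+\log\rho$ is smooth at $\rho=0$, so the singularities of $G_s$ and $\mathfrak g$ cancel. Applying (4) termwise gives two identities of distributions on $Y$:
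$$\Delta(G_s-\mathfrak g)=s\zeta_s-\text{constant},\qquad \big(\Delta-s(s+n)\big)\zeta_s=-(s+1)(s+n)\zeta_{s+1}.$$

Write $f^0=f-\operatorname{mean}_Yf$. As $Y$ is compact and connected, $\Delta^{-1}$ is a bounded operator on continuous functions of mean zero. For small $s$, the second identity gives
$$\zeta_s^0=-(s+1)(s+n)\big(1-s(s+n)\Delta^{-1}\big)^{-1}\Delta^{-1}\zeta_{s+1}^0,$$
which is holomorphic near $s=0$. (This is Selberg's classical method of continuing Poincaré series.) The first identity gives $(G_s-\mathfrak g)^0=sB_s$ with $B_s=\Delta^{-1}\zeta_s^0$.

Finally, $\mathfrak g$ has mean zero. By (3) and integration by parts,
$$\operatorname{mean}_YG_s=\mu\int_0^\infty\frac{(1+\rho)^n-1}{\rho(1+\rho)^{n+s}}\,d\rho=\mu\sum_{j=0}^{n-1}\frac1{s+j}.\qquad\square$$

**Corollary 2.** *Put $\mathfrak g_\sigma^*(\tau)=\lim_{z\to P_\tau^\sigma}\big(\mathfrak g(z)+\sum_{x\in\Xi}\log\rho_x(z)\big)$. Then*
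$$\int\mathfrak g_\sigma^*(\tau)\,d\tau=\int\mathcal K_v(\tau)\,d\tau-\mathfrak c\,\mathcal E_t-|\Xi|H_{n-1}.$$

*Proof.* The value of $\kappa_s(\rho)+\log\rho$ at $\rho=0$ is holomorphic near $s=0$. At $s=0$ it equals $-H_{n-1}$, since
$$\kappa_0(\rho)=\log\frac{1+\rho}{\rho}-\sum_{j=1}^{n-1}\frac1{j(1+\rho)^j}.$$
Evaluating Lemma 1 at $P_\tau^\sigma$ thus gives
$$\sum_{y\in\Sigma\setminus\Xi}\kappa_s\big(\rho_y(P_\tau^\sigma)\big)=\frac\mu s+\mu H_{n-1}+\mathfrak g_\sigma^*(\tau)+|\Xi|H_{n-1}+O(s).$$
The gamma factor in $\mathcal K_v$ is $1+(H_{n-1}-\gamma-\log4\pi)s+O(s^2)$. Hence
$$\mathcal K_v(\tau)=\mathfrak g_\sigma^*(\tau)+|\Xi|H_{n-1}-\mathfrak c\mu.$$

By strong approximation, the determinant identifies the set of components with $E^1\backslash E^1(\mathbb A_f)/\det U$. The components have equal volume, by invariance of Haar measure, and $P_\tau$ lies on the one indexed by $\tau$. So the average of $\mu$ is $\deg_LZ_t/\deg_LX$. This equals $-\mathcal E_t$ by (S5). $\square$

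## 4. Lifting homomorphisms

Fix a finite place $w$ of $K$, above the place $v$ of $F$ and the prime $p$. Let $R$ be the completed maximal unramified extension of $O_{K,w}$, with uniformizer $\varpi$ and residue field $\mathbb F$. Put $R_a=R/\varpi^a$ and $R_\infty=R$.

For a quasi-homomorphism $y:A_0\to A_\tau$ over $\mathbb F$, let $\ell_w(y)$ be the largest $a$ such that $y$ comes from a homomorphism over $R_a$. Put $\ell_w(y)=0$ if there is none. By the Serre–Tate theorem, this condition can be tested on the $v'$-divisible groups, for all finite places $v'$. We also use Tate's theorem that the Tate module is fully faithful on $p$-divisible groups over $R$.

### 4.1. Windows with complex multiplication

Let $\mathfrak S=W(\mathbb F)[[u]]$, with Frobenius $\varphi(u)=u^p$. Then $R=\mathfrak S/(h_R)$, where $h_R$ is the minimal polynomial of $\varpi$. We use the following classification [La1, §§7–8], [La2, Corollary 5.4 and Theorem 6.6].

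> For $1\le a\le\infty$, the category of $p$-divisible groups over $R_a$ is equivalent to that of *windows*: finite free $\mathfrak S/u^a$-modules $Q$ with a linear map $\alpha:Q\to\varphi^*Q$ whose cokernel is a free $R_a$-module. The equivalences commute with reduction. The height is the rank of $Q$, and the Lie algebra is $\operatorname{coker}\alpha$.

For $a=1$ this is Dieudonné theory. For $a=\infty$, read $u^\infty=0$; it then suffices that $h_R$ kill the cokernel.

Let $O$ be the completion of $O_E$ at a prime above $p$, with uniformizer $\pi$. Put
$$S=O\otimes_{\mathbb Z_p}\mathfrak S=\prod_iO_i[[u]].$$
The $O_i$ are discrete valuation rings with uniformizer $\pi$, and $\varphi$ permutes the factors cyclically.

An embedding $\psi:O\to R$ extends to a surjection $S\to R$, which factors through one factor $i(\psi)$. Its kernel is generated by an element $h_\psi$ equal to $1$ in the other factors. In the factor $i(\psi)$, it is a monic Eisenstein polynomial whose degree $e$ is the ramification index of $R$ over $O$. We have $h_R=\prod_\psi h_\psi$.

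The window of the corresponding factor of $A_0[p^\infty]$ is free over $\mathfrak S$, hence projective over the regular ring $S$. It has rank one, because $\alpha$ makes its ranks on the factors equal. So $\alpha$ is multiplication by a divisor of $h_R$. The CM type shows that this divisor is a unit times $h_\Psi=\prod h_\psi$, the product over those $\psi\in\Psi$ that induce the given prime.

Every unit of $S$ has the form $\varphi(b)/b$. For constants this is Lang's theorem, and for $c\in1+uS$ one takes $b=\prod_{j\ge0}\varphi^j(c)^{-1}$. A change of basis therefore removes the unit:
$$\text{the windows of }A_0\text{ and }A'\text{ are }(S,h_\Psi)\text{ and }(S,h_{\Psi'}). \tag{5}$$
Over every $R_a$, each has $O$-linear endomorphism ring $(S/u^a)^{\varphi=1}=O$.

### 4.2. The local calculation

Let $v$ be nonsplit, so that $p\ne2$. Take $O=O_{E_v}$, and let $f_v\in\{1,2\}$ be the residue degree of $E_v/F_v$. Write $G_0,G',G$ for the $v$-divisible groups of $A_0,A',A_\tau$ over $R$.

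**Lemma 3.** *Let $y=y_1+y_2$ be a quasi-homomorphism $G_0\to G$ over $\mathbb F$, with $y_1\in W_v^\perp$ and with $y_2:G_0\to G'$ nonzero. Then $y$ comes from a homomorphism over $R_a$ if and only if $a\le e\,m_v(y)/f_v$. Moreover, the reduction of $P_\tau$ at $w$ is not degenerate.*

Steps 1 and 2 recover a form of Gross's formula [Gr]. The use of Breuil–Kisin theory for such lifting problems is inspired by [AGHM, §2].

*Proof.* In the factor $i(\psi)$, write $h_\psi(0)=\pi\epsilon_\psi$. The unit $\epsilon_\psi$ has the same residue as $-\varpi^e/\psi(\pi)$.

If $v$ is inert, the factors $i(\iota)$ and $i(\bar\iota)$ are opposite each other in the cycle. If $v$ is ramified, they coincide. In that case we choose $\bar\pi=-\pi$ and obtain
$$h_{\bar\iota}\equiv h_\iota,\qquad \epsilon_{\bar\iota}\equiv-\epsilon_\iota\pmod\pi. \tag{6}$$
By (5), the module of homomorphisms $G_0\to G'$ over $R_a$ is
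$$M_a=\{x\in S/u^a:\ h_{\bar\iota}\,x=h_\iota\,\varphi(x)\}. \tag{7}$$

*Step 1: constant terms.* The valuations of the components of $h_\iota(0)/h_{\bar\iota}(0)$ sum to zero. So Lang's theorem gives $M_1=Ox_0$ with $x_0\ne0$. Around the cycle, the valuation of a solution rises by one at $i(\iota)$ and falls by one at $i(\bar\iota)$.

Thus $x_0$ is a unit if $v$ is ramified. If $v$ is inert, it is a unit in half of the factors, including $i(\bar\iota)$, and has valuation one in the rest. Its degree as an isogeny is $1$ or $N_v$, respectively.

The polarizations of $G_0$ and $G'$ have the same degree, because $q(\mathbf e)$ is a unit. Taking degrees in the definition of $q$ gives $\deg x_0=N_v^{v(q(x_0))}$. Hence
$$v\big(q(\pi^jx_0)\big)=\begin{cases}2j+1,&v\text{ inert},\\ j,&v\text{ ramified}.\end{cases} \tag{8}$$

*Step 2: denominators.* After inverting $p$, a solution of (7) is determined by its constant term. It equals $x(0)\Theta$, where
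$$\Theta=\prod_{j\ge0}\varphi^j\big(\tilde h_\iota/\tilde h_{\bar\iota}\big),\qquad \tilde h_\psi=h_\psi/h_\psi(0).$$

Give a term $bu^m$ the weight $\operatorname{ord}_\pi(b)+m/e$. The series whose terms all have weight $\ge0$ form a ring. Modulo terms of positive weight, this ring is $\prod_i\mathbb F[[T]]$ with $T=u^e/\pi$. Each $\tilde h_\psi$ is a unit of the ring, and reduces to $1+T/\epsilon_\psi$ in the factor $i(\psi)$. For $j\ge1$, the element $\varphi^j(\tilde h_\psi)$ reduces to $1$.

So all terms of $\Theta$ have weight $\ge0$. In the factor $i(\bar\iota)$, its reduction is
$$\frac1{1+cT}\quad(v\text{ inert}),\qquad \frac{1-cT}{1+cT}\quad(v\text{ ramified}),\qquad c\in\mathbb F^\times.$$
Every coefficient of these series is nonzero, as $p\ne2$. Therefore, for $j\ge0$, the first nonintegral coefficient of $\pi^jx_0\Theta$ is that of $u^{(j+1)e}$. In other words,
$$\pi^jx_0\text{ lifts to }M_a\iff a\le(j+1)e. \tag{9}$$

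If $v$ is inert, then $G=(\Lambda_v^\perp\otimes G_0)\times G'$. The lemma follows from (8), (9) and (S2).

*Step 3: the ramified lattice.* If $v$ is ramified, then $G=(\Lambda''\otimes G_0)\times G_1$, where $G_1$ corresponds to $\tau\Lambda'$. Consider
$$Q_1=\{(x_1,x_2)\in S^2:\ x_1\equiv x_2\bmod\pi\},\qquad\alpha=(h_\Psi,h_{\Psi'}).$$
By (6), both $\alpha$ and $h_R\alpha^{-1}$ preserve $Q_1$, so $Q_1$ is a window.

The corresponding lattice lies between $\pi(O\mathbf e'\oplus O\mathbf e)$ and $O\mathbf e'\oplus O\mathbf e$. The coordinate projections do not preserve $Q_1$, so by Tate's theorem they do not preserve this lattice. It therefore has colength one and contains neither $\mathbf e'$ nor $\mathbf e$. The group $O^\times=\operatorname{Aut}(G')$ acts transitively on such lattices. After rescaling the basis of the window of $G'$, we may thus take $Q_1$ to be the window of $G_1$.

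A homomorphism $G_0\to G_1$ over $R_a$ is now a pair $(x_1,x_2)\in O\oplus M_a$ with $x_1\equiv x_2\bmod\pi$. By (6) and (7), $\varphi(x_2(0))\equiv-x_2(0)$ in the factor $i(\iota)$. Since $\varphi(x_1)=x_1$ and $p\ne 2$, this forces $x_1\equiv x_2\equiv0$. Hence
$$\operatorname{Hom}_{R_a}(G_0,G_1)=\pi O\oplus\pi M_a .$$
Since $\Lambda_v\cap W_v^\perp=\Lambda''\oplus\pi O\mathbf e'$, equations (8) and (9) give the lifting criterion.

Finally, $F_v/\mathbb Q_p$ is unramified, so $\Psi$ contributes one embedding to each factor of $S$. Thus $\pi$ kills $\operatorname{Lie}G_{0,\mathbb F}$. If it also killed $\operatorname{Lie}G_{1,\mathbb F}$, then $\pi\alpha^{-1}$ would preserve $Q_1/u$. In the factor $i(\iota)$ this operator is $(\epsilon_\iota^{-1},\epsilon_{\bar\iota}^{-1})$, which does not preserve $Q_1/u$ by (6). So the point is not degenerate. $\square$

### 4.3. The global count

**Proposition 4.** *If $v$ is split, every homomorphism $A_0\to A_\tau$ over $\mathbb F$ lies in $W^\perp\cap\Lambda$. If $v$ is nonsplit, the space of quasi-homomorphisms over $\mathbb F$ is $V(v)$, and for $y\notin W^\perp$,*
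$$\ell_w(y)=\frac e{f_v}\,m_v(y)\,\Phi_f^v(\tau^{-1}y).$$

*Proof.* Let $v'\ne v$ be finite. We claim that over every $R_a$,
$$\operatorname{Hom}(A_0[v'^\infty],A_\tau[v'^\infty])=\tau\Lambda_{v'}. \tag{10}$$
For $v'\nmid p$ the groups are constant, and this is clear. For $v'\mid p$, the types $\Psi$ and $\Psi'$ agree above $v'$, so $A'[v'^\infty]\cong A_0[v'^\infty]$ by (5). Tate's theorem then gives $A_\tau[v'^\infty]=\tau\Lambda_{v'}\otimes A_0[v'^\infty]$. Now (10) follows from the description of endomorphisms after (5).

The space of quasi-homomorphisms is $W^\perp\oplus W'$, where $W'=\operatorname{Hom}(A_{0,\mathbb F},A'_{\mathbb F})_{\mathbb Q}$. Consider the Frobenius elements of $A_0$ and $A'$ in $O_E$. They have the same archimedean absolute values. By the Shimura–Taniyama formula, their valuations at a prime above $p$ are proportional to the number of elements of the CM type inducing that prime.

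Their ratio is therefore a root of unity exactly when $\iota$ and $\bar\iota$ induce the same prime, that is, when $v$ is nonsplit. By Tate's theorem on homomorphisms over finite fields, $W'$ is a line in that case and is zero otherwise.

If $v$ is split, then $A_\tau[v^\infty]$ has the direct factor $\Lambda_v^\perp\otimes A_0[v^\infty]$. Together with $W'=0$ and (10), this gives the first assertion.

If $v$ is nonsplit, then $W'$ is totally positive, by positivity of the Rosati involution. By (10), it agrees with $\mathbb W$ at all finite $v'\ne v$. So $W'\cong W(v)$, and the formula follows from (10) and Lemma 3. $\square$

The identification of $W(v)$ with $\mathbb W$ at the finite places other than $v$ is unique up to $E^1(\mathbb A_f^v)$. This ambiguity disappears on averaging over $\tau$.

## 5. The special divisors

Let $\mathbb D(A)$ be the first de Rham homology, so that $\operatorname{Lie}A=\mathbb D(A)/\operatorname{Fil}A$. The modules $\mathbb D(A_0)$ and $\mathbb D(A)$ are locally free over $O_E\otimes\mathcal O_{\mathcal X}$, of ranks $1$ and $n+1$. Consider the natural map of vector bundles
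$$\beta:\operatorname{Hom}_{O_E\otimes\mathcal O_{\mathcal X}}(\mathbb D(A_0),\mathbb D(A))\longrightarrow\operatorname{Hom}_{\mathcal O_{\mathcal X}}(\operatorname{Fil}A_0,\operatorname{Lie}A).$$
By the signature condition, $\beta$ has rank one in characteristic zero. Since $\mathcal X$ is flat, $\wedge^2\beta=0$. On the open set $\mathcal X^\circ$ where $\beta\ne0$, its image is therefore a line subbundle. Call this image $\mathcal L^{-1}$.

At a geometric point, write $\operatorname{Fil}A_0=J\,\mathbb D(A_0)$ for an ideal $J$. If $\beta$ vanishes there, then $J\,\mathbb D(A)\subset\operatorname{Fil}A$. Equality holds by dimension, so the point is degenerate. By (S2), the complement of $\mathcal X^\circ$ has codimension at least two in each fibre. By (S2) and Lemma 3, it misses the CM cycle.

On $D$, the map $\beta$ is the projection $V(v)\to V(v)_v/z^\perp$. Thus $\mathcal L$ extends $L$, and the standard metric satisfies $\|\beta(y)\|^2=t_v\rho_y$ for $q(y)=t$. Let $\mathfrak h$ be the average of $[K:E]^{-1}\widehat{\deg}\,P_\tau^*\mathcal L$ over the CM cycle. It does not depend on $t$.

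By (S3), $\mathcal Z_t$ is étale locally a disjoint union of closed subschemes $\mathcal Z(y)$ of $\mathcal X$. We call these its branches.

**Lemma 5.** *On $\mathcal X^\circ$, each branch is a flat Cartier divisor, and there is a canonical isomorphism*
$$\operatorname{ob}_y:\mathcal L|_{\mathcal Z(y)}\xrightarrow{\ \sim\ }\mathcal O(-\mathcal Z(y))|_{\mathcal Z(y)}.$$
*On $D$, it is induced by the section $\beta(y)$. In particular, the sum of the branches is the Zariski closure of $Z_t$.*

*Proof.* The first part is the standard obstruction argument; compare [Ho, BHY]. Let $I$ be the ideal of a branch. It is nonzero because $Z_t$ is a divisor. By Grothendieck–Messing theory for square-zero thickenings [Lan, §2.1.6], $y$ induces a canonical map $\tilde y:\mathbb D(A_0)\to\mathbb D(A)$ modulo $I^2$. For $I^2\subset I'\subset I$, the homomorphism $y$ lifts modulo $I'$ exactly when $\beta(\tilde y)\equiv0\bmod I'$.

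By the definition of $I$, this happens only for $I'=I$. So $\operatorname{ob}_y=\beta(\tilde y):\mathcal L\to I/I^2$ is surjective. By Nakayama's lemma $I$ is invertible, and $\operatorname{ob}_y$ is an isomorphism on the branch. On $D$, the map $\tilde y$ is the horizontal section $y$.

For flatness, base change to a ring $R$ as in Section 4, add level structure prime to $p$, and pass to a connected component. We obtain a smooth projective $R$-scheme with irreducible special fibre $Y$. Let $Y^\circ\subset Y$ be the part lying over $\mathcal X^\circ$.

Suppose that $\mathcal Z_t$ has a reduced irreducible component $Z'$ over $Y^\circ$, of multiplicity $m\ge1$. Étale locally, $Z'$ is defined by $\varpi=0$, so $Z'\to Y^\circ$ is finite étale. The maps
$$I/I^2\to\mathcal O_{Z'},\qquad f\mapsto f/\varpi^m\bmod\varpi,$$
are canonical and nonzero. Composed with $\operatorname{ob}$, they glue to a nonzero section of $\mathcal L^{-1}$ on $Z'$. Its norm is a nonzero section of a negative power of $\mathcal L$ on $Y^\circ$.

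The bundle $\mathcal L$ extends to the regular ambient scheme. The section extends to $Y$, since $Y\setminus Y^\circ$ has codimension at least two. Hence $\mathcal L|_Y$ has degree $\le0$ with respect to a relatively ample bundle. But this degree equals the degree of the ample bundle $L$ on the generic fibre, which is positive. This contradiction proves flatness. $\square$

## 6. The local Whittaker derivative

**Lemma 6.** *Let $v$ be nonsplit. Put $N=N_v$ and $\nu=v(q(y_2))$, and let $\delta$ be the valuation of the different of $F_v/\mathbb Q_p$. Then*
$$\frac{2k_v(y)}{\log N}-m_v(y)=\begin{cases}\displaystyle\frac{2N}{N+1}\,\Phi_v(y_1)\sum_{j=1}^{\delta}N^{-j}\,1_{\nu\ge-j},&v\text{ inert},\\[3mm] N^{-1}\,1_{\Lambda_v^\perp}(y_1)\,1_{\nu\ge0},&v\text{ ramified}.\end{cases}$$
*The right side is an $E_v^1$-invariant Schwartz function on $V(v)_v$. It vanishes if $v$ is inert and $\delta=0$.*

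*Proof.* This is the usual density calculation, as in [YZZ, Chapter 6] and [G1, §4]. Let $\mathfrak p$ be the maximal ideal of $O_{F_v}$. Insert
$$\max(1,|b|)^{-s}=(1-N^{-s})\sum_{i\ge0}N^{-is}\,1_{|b|\le N^i}$$
into (1) and integrate over $b$. The double integral becomes $(1-N^{-s})\sum_{j\ge-\delta}N^{-(j+\delta)s}a_j$, where
$$a_j=\frac{\operatorname{vol}\{x\in\mathbb W_v:\ y_1+x\in\Lambda_v,\ q(x)\in q(y_2)+\mathfrak p^j\}}{\operatorname{vol}(\mathfrak p^j)}.$$
The space $\mathbb W_v$ does not represent $q(y_2)$, and $1+\mathfrak p$ consists of norms. So $a_j=0$ for $j>\nu$, and
$$k_v(y)=\log N\sum_{-\delta\le j\le\nu}a_j .$$
In this range the condition on $q(x)$ is simply $q(x)\in\mathfrak p^j$.

Suppose $v$ is inert. Then $\mathbb W_v$ represents the elements of even valuation, and $\nu$ is odd. For $j=0,1,\dots,\nu$, the $a_j$ are alternately $\frac N{N+1}\Phi_v(y_1)$ and $\frac1{N+1}\Phi_v(y_1)$. They sum to $m_v(y)/2$. For $j<0$ we have $a_j=\frac{N^{j+1}}{N+1}\Phi_v(y_1)$.

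Suppose $v$ is ramified. Then $\delta=0$, and $\mathbb W_v$ represents half of each $\mathfrak p^j$. The set $\{x:y_1+x\in\Lambda_v\}$ is empty unless $y_1\in\Lambda_v^\perp$. In that case it is a coset of $\pi O_{E_v}\mathbf e$ in $O_{E_v}\mathbf e$, and it is the trivial coset exactly when $\Phi_v(y_1)=1$. Hence, within the range $j\le\nu$, we have $a_0=\frac1{2N}1_{\Lambda_v^\perp}(y_1)$ and $a_j=\frac12\Phi_v(y_1)$ for $j\ge1$.

This gives both formulas. They define Schwartz functions because $W(v)_v$ is anisotropic. $\square$

## 7. Proof of the theorem

We handle the improper intersections by adjunction, following the idea of [BHY]. The branches containing the generic point of $P_\tau$ are the $\mathcal Z(x)$ with $x\in\Xi$. By Lemma 5, $\xi=\bigotimes_{x\in\Xi}\operatorname{ob}_x^{-1}$ is a nonzero rational section of
$$P_\tau^*\big(\mathcal O(\widehat{\mathcal Z}_t)\otimes\mathcal L^{\otimes|\Xi|}\big).$$
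We compute the degree of this bundle using $\xi$.

At a finite place $w$, the branches through the reduction of $P_\tau$ are indexed by the homomorphisms $y$ of norm $t$ over $\mathbb F$. Those in $\Xi$ contribute nothing to $\operatorname{ord}_w\xi$, since $\operatorname{ob}_y$ is an integral isomorphism. Every other $y$ contributes $\ell_w(y)$, which is given by Proposition 4. For nonsplit $v$, the ramification indices $e_w$ over $E_v$ satisfy
$$\sum_{w\mid v}e_w\log Nw=[K:E]\,f_v\log N_v .$$

At a complex embedding $\sigma$ above $v$, the section $\xi$ is the value at $P_\tau^\sigma$ of $1/\prod_{x\in\Xi}\beta(x)$. Hence
$$-\log\|\xi\|_\sigma^2=\mathfrak g_\sigma^*(\tau)+|\Xi|\log t_v .$$
There are $2[K:E]$ embeddings above each real place.

Now divide by $[K:E]$ and average over the CM cycle. Corollary 2 and Proposition 4 give
$$\begin{aligned}
\widehat{\mathcal Z}_t\cdot\mathcal P+|\Xi|\,\mathfrak h={}&\sum_{v\mid\infty}\int\mathcal K_v(\tau)\,d\tau-d\,\mathfrak c\,\mathcal E_t+|\Xi|\big(\log \mathrm N_{F/\mathbb Q}t-dH_{n-1}\big)\\
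&+\sum_{v\text{ nonsplit}}\log N_v\int\sum_{y\in V(v)_t\setminus W^\perp}m_v(y)\Phi_f^v(\tau^{-1}y)\,d\tau .
\end{aligned}$$

Add (2). The terms $\mathcal K_v$, $|\Xi|\log \mathrm N_{F/\mathbb Q}t$ and $|\Xi|dH_{n-1}$ cancel. By Lemma 6, the nonsplit kernels combine to $-\bar k_v$. Extending their sums from $V(v)_t\setminus W^\perp$ to $V(v)_t$ produces the $\bar k_v$ terms of $\mathcal A_t$. This is the asserted identity.

The series with coefficients $\mathcal A_t$ is a finite sum of series
$$\sum_{0\ne x\in W^\perp}\phi_v(x)\,r(g^v)\Phi^v(x),\qquad\phi_v\in\mathcal S(W_v^\perp),$$
where $r$ is the Weil representation of $\mathbb V$. Each is a pseudo-theta series. It is non-singular because $\phi_v$ is Schwartz, and degenerate because $W^\perp$ has smaller rank than $\mathbb V$.

Finally, only finitely many Schwartz functions occur in the identity. Choose a compact open subgroup of the standard maximal compact subgroup of $\mathrm U(1,1)(\mathbb A_f)$ that fixes all of them. Every term is right invariant under this subgroup, so the identity holds for $g_f$ in it. $\blacksquare$
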